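# The sublinearly Morse boundary as a space of Lipschitz functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Qing, Rafi and Tiozzo that the sublinearly Morse boundaries of a proper geodesic space are metrizable, invariant under quasi-isometries, and compatible with one another. We represent each interior or boundary point by a Lipschitz function, and show that their topology is pointwise convergence of these functions. The only outside result used is the Arzelà–Ascoli theorem.

## 1. Introduction

Qing, Rafi and Tiozzo attach a boundary $\partial_\kappa X$ to each proper geodesic space $X$ and each sublinear function $\kappa$. The definitions are recalled in §2. Their main theorem, the first theorem of [QRT], is the following.

**Theorem.** *Let $X,Y$ be proper geodesic spaces and let $\kappa,\kappa'$ be sublinear functions.*

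1. *The neighbourhoods in §2 define a topology on $X\cup\partial_\kappa X$. This space and $\partial_\kappa X$ are metrizable, and $X$ is an open dense subspace of $X\cup\partial_\kappa X$.*
2. *Every quasi-isometry $X\to Y$ induces a homeomorphism $\partial_\kappa X\to\partial_\kappa Y$.*
3. *If $\kappa\le c\kappa'$ for some $c>0$, then $\partial_\kappa X$ is a topological subspace of $\partial_{\kappa'}X$. The union $\partial X=\bigcup_\kappa\partial_\kappa X$ is a quasi-isometry invariant topological space containing every $\partial_\kappa X$ as a subspace.*

We reprove this theorem with the same points and the same topology. We do not treat the applications to random walks in [QRT].

**Previous work.** Cashen and Mackay [CM] topologized the Morse boundary and, for finitely generated groups, metrized it using Urysohn's theorem. V. He [He] identified their space with the case $\kappa\equiv1$. Qing and Rafi [QR] constructed $\partial_\kappa X$ for CAT(0) spaces.

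The simplest proof of the full theorem that I know is the original one. It verifies the neighbourhood axioms, proves a separation lemma, and checks Frink's metrization criterion, each through nested choices of radii. It refers to [QR] for a surgery lemma and for the proofs of invariance and compatibility.

Later work embeds $\partial_\kappa X$ in the quasi-redirecting boundary [QR2]. Garg [Ga] studies, for hyperbolic spaces, a logarithmic metric on $\partial_\kappa X$ built from a $\kappa$-fellow-travelling radius. I know the general construction of that metric only through the account in [Ga], and I do not claim the first explicit metric on $\partial_\kappa X$.

**What is new.** For $a,b\in\overline X:=X\cup\partial X$ and $x\in X$, put
$$
F_a(x)=\inf\{\,q+Q+d(x,\alpha):\ \alpha\text{ is a }(q,Q)\text{-quasi-geodesic from the base point }o\text{ to }a\,\},
$$
$$
\rho(a,b)=\sup_{x\in X}e^{-d(o,x)}\,|F_a(x)-F_b(x)|.
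$$
We show that $\rho$ is a metric whose neighbourhoods are those of [QRT]. This removes the neighbourhood axioms, the separation lemma and the metrization theorem. Since $\rho$ does not involve $\kappa$, compatibility of the topologies is automatic. It also metrizes all of $\overline X$, a fact stated without proof in [QRT].

The key step is Lemma 2. The surgery of [QR] redirects a $(q,Q)$-quasi-geodesic onto a nearby geodesic and produces constants $(9q,Q)$. Choosing the fastest route instead gives $(q+\delta,Q)$ for any $\delta>0$. This is what makes $F_a$ continuous in $a$.

**Credit.** The idea of redirecting comes from [QR]. Shortcutting is a standard way to produce quasi-geodesics. Representing points by Lipschitz functions imitates Gromov's horofunction compactification. Lemmas 1, 3 and 4 are variants of facts in [QR, QRT, PQ], and we prove them in full.

## 2. Definitions

Fix $o\in X$ and write $\|x\|=d(o,x)$. A *sublinear function* is a nondecreasing concave function $\kappa:[0,\infty)\to[1,\infty)$ with $\kappa(t)=o(t)$. By concavity, $\kappa(t)/t$ is nonincreasing. Write $\kappa(x)=\kappa(\|x\|)$ and
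$$N_\kappa(A,M)=\{x: d(x,A)\le M\kappa(x)\}.$$

For $q\ge1$ and $Q\ge0$, a *$(q,Q)$-path* is a continuous map $\alpha$ from $[0,L]$ or $[0,\infty)$ to $X$ with $\alpha(0)=o$ and
$$|s-t|/q-Q\le d(\alpha(s),\alpha(t))\le q|s-t|+Q.$$
It is a *ray* if its domain is $[0,\infty)$, and a *geodesic* if $(q,Q)=(1,0)$. We also write $\alpha$ for its image, which is closed. Let $\alpha_r$ be its first point of norm $r$, and $\alpha|_r$ its initial piece up to that point.

A ray $\beta$ is *$\kappa$-Morse* if it has a *gauge*, that is, a function $m(q,Q)\ge\max(q,Q)$ with the following property. Call $(q,Q)$ *$r$-small* if $m(q,Q)\le r/(2\kappa(r))$. For every $r>0$ and every function $\sigma\ge1$ with $\sigma(t)=o(t)$, there is $R$ such that
$$d(\alpha_R,\beta)\le\sigma(R)\quad\Longrightarrow\quad\alpha|_r\subset N_\kappa(\beta,m(q,Q))\tag{M}$$
whenever $(q,Q)$ is $r$-small and $\alpha$ is a $(q,Q)$-path reaching the radii $r$ and $R$.

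(In [QRT] this condition is stated for rays but is also applied to finite segments, so we allow both. The two readings give the same Morse rays, because our proof of (i)⇒(ii) in Lemma 3 uses only infinite rays.)

For rays, write $\alpha\sim\beta$ if $d(\alpha_r,\beta_r)=o(r)$. The set $\partial_\kappa X$ consists of the classes of $\kappa$-Morse rays. A *path to $a$* is a finite path ending at $a$ if $a\in X$, and a ray in the class $a$ if $a\in\partial X$. In the second case put $\|a\|=\infty$. These are the paths used to define $F_a$.

Let $\beta$ be $\kappa$-Morse with gauge $m$. Let $U(\beta,r)$ be the set of $a\in\overline X$ with $\|a\|\ge r$ such that
$$\alpha|_r\subset N_\kappa(\beta,m(q,Q))\quad\text{for every $r$-small $(q,Q)$ and every $(q,Q)$-path $\alpha$ to $a$.}\tag{U}$$
These sets decrease as $r$ grows. In [QRT], the basic neighbourhoods of $b\in\partial_\kappa X$ are the sets $U(\beta,r)\cap(X\cup\partial_\kappa X)$ with $\beta\in b$. Those of a point of $X$ are its metric balls.

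### Two coarse relations

Write $A\prec B$ if $A\subset N_\kappa(B,M)$ for some $M$. If $d(x,y)\le C\kappa(x)$, then either $\|x\|/2\le\|y\|\le2\|x\|$, or both norms are bounded in terms of $C$ and $\kappa$. Hence
$$d(x,y)\le C\kappa(x)\quad\Longrightarrow\quad \kappa(x)/C'\le\kappa(y)\le C'\kappa(x),\tag{1}$$
where $C'=C'(C,\kappa)$. In particular, $\prec$ is transitive.

Two sequences of sets $A_n,B_n$ *touch* if there are $x_n\in A_n$ and $y_n\in B_n$ with
$$\|x_n\|\to\infty\quad\text{and}\quad d(x_n,y_n)=o(\|x_n\|).$$
This relation is symmetric. We regard a single set as a constant sequence. Two observations will be used.

* **(T1)** If the $A_n$ touch $B$ and $B\prec C$, then the $A_n$ touch $C$. This is the triangle inequality.
* **(T2)** Let $B\prec C$. Suppose that for each large $r$ we have $(\alpha_n)_r\in B$ for all large $n$. Then the paths $\alpha_n$ touch $C$. To see this, let $r=r_n$ tend to infinity slowly.

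**Lemma 1.** *For rays, $\alpha\prec\beta$ implies $\beta\prec\alpha$.*

*Proof.* Let $\alpha\subset N_\kappa(\beta,M)$, let $\beta$ be a $(q,Q)$-ray, and fix $t$. The continuous function
$$x\mapsto d(x,\beta[0,t])-d(x,\beta[t,\infty))$$
is nonpositive at $o$ and positive far out on $\alpha$. So it vanishes at some $x\in\alpha$, and there are $t_1\le t\le t_2$ with $d(x,\beta(t_i))\le M\kappa(x)$ for $i=1,2$. Then $t_2-t_1\le q(2M\kappa(x)+Q)$. Hence $d(x,\beta(t))\le C\kappa(x)$, with $C$ independent of $t$. Apply (1). ∎

## 3. Splicing

**Lemma 2.** *Let $\alpha_n$ be $(q_n,Q_n)$-paths with $q_n,Q_n$ bounded. Suppose they touch $(p,P)$-paths $\gamma_n$, and let $\delta>0$. Then there are $(p^2q_n+\delta,\ P+Q_n)$-paths $\eta_n$ that agree with $\alpha_n$ up to times $s_n\to\infty$ and end with a terminal piece of $\gamma_n$.*

If $\gamma_n$ is finite, the terminal piece may be just its endpoint.

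*Proof.* We drop the index $n$ and put $\lambda=p^2q+\delta$. Let $\alpha(s_0)$ and $\gamma(t_0)$ be the points that witness the touching. As $n\to\infty$,
$$t_0\to\infty,\qquad d(\alpha(s_0),\gamma(t_0))=o(t_0),\qquad s_0\le q(\|\alpha(s_0)\|+Q)\le pq\,t_0+o(t_0).$$

For parameters $s\le s_0$ of $\alpha$ and $t\ge t_0$ of $\gamma$, consider the following route. Follow $\alpha$ until time $s$, travel to $\gamma(t)$ along a geodesic segment at speed $1/\lambda$, and then follow $\gamma$. Its *delay* relative to $\gamma$ is
$$c(s,t)=s+\lambda\, d(\alpha(s),\gamma(t))-t.$$
Since $\|\gamma(t)\|\ge t/p-P$ and $\|\alpha(s)\|\le qs+Q$, we have
$$c(s,t)\ge(\lambda/p-1)\,t-\lambda(qs+P+Q).\tag{2}$$
As $\lambda>p$, the continuous function $c$ attains its minimum. Fix a minimizer $(s,t)$, and let $\eta$ be its route.

*The route leaves $\alpha$ late.* By (2) and minimality,
$$(\lambda/p-1)\,t_0-\lambda(qs+P+Q)\le c(s_0,t_0)\le(pq-1)\,t_0+o(t_0).$$
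Thus $\lambda(qs+P+Q)\ge(\delta/p)\,t_0-o(t_0)$, and so $s\to\infty$.

*The route is a $(\lambda,P+Q)$-path.* Let $u<v$. Adding the upper bounds for the three pieces gives
$$d(\eta(u),\eta(v))\le\lambda(v-u)+P+Q.$$
If $u,v$ both lie in the first piece, or both in the last, the lower bound is inherited from $\alpha$ or $\gamma$. In every other case we claim that
$$v-u\le\lambda\, d(\eta(u),\eta(v)).$$
If not, replace $\eta|_{[u,v]}$ by a geodesic segment run at speed $1/\lambda$. This strictly reduces the delay. The new journey leaves $\alpha$ at some time $s'\le s$, joins $\gamma$ at some $\gamma(t')$ with $t'\ge t$, and has speed $1/\lambda$ in between. By the triangle inequality its delay is at least $c(s',t')$. So $c(s',t')<c(s,t)$, a contradiction. ∎

## 4. Morse rays

Let $\beta$ be $\kappa$-Morse with gauge $m$, and let $\alpha$ be a $(q,Q)$-ray. Then
$$\alpha\sim\beta\ \text{ or }\ \alpha\prec\beta\quad\Longrightarrow\quad\alpha\subset N_\kappa(\beta,m(q,Q)).\tag{3}$$
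Indeed, in either case we may take $\sigma(R)=1+d(\alpha_R,\beta)$ in (M) and let $r\to\infty$.

For any ray $\beta$ and any integer $k\ge1$, let $H_k(\beta)$ be the union of all $(k,k)$-rays $\alpha\prec\beta$.

**Lemma 3.** *For a ray $\beta$, the following are equivalent.*

* (i) *$\beta$ is $\kappa$-Morse.*
* (ii) *$H_k(\beta)\prec\beta$ for every $k$.*
* (iii) *For every $k$ there is $M_k\ge1$ with this property: if $(k,k)$-paths $\alpha_n$ touch $\beta$ and $r>0$, then $\alpha_n|_r\subset N_\kappa(\beta,M_k)$ for all large $n$.*

*Proof.* (i)⇒(ii). This follows from (3).

(ii)⇒(iii). Apply Lemma 2 with $\gamma_n=\beta$ and $\delta=1$. The $\eta_n$ are $(k',k')$-rays, where $k'$ depends only on $k$ and $\beta$. Each shares a tail with $\beta$, so $\eta_n\prec\beta$. The path $\alpha_n$ reaches radius $r$ by time $k(r+k)$ once $n$ is large. Hence $\alpha_n|_r\subset\eta_n\subset H_{k'}(\beta)$ for large $n$.

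(iii)⇒(i). Put $m(q,Q)=k+M_k$, where $k=\lceil\max(q,Q)\rceil$. Suppose that for some $r$ and $\sigma$, (M) has a counterexample for each of $R=1,2,\dots$. These paths touch $\beta$. Their values of $k$ are at most $r$, so $k$ is constant along a subsequence. This contradicts (iii). ∎

**Lemma 4.** *Let $\beta$ be $\kappa$-Morse. A ray $\alpha$ satisfies $\alpha\sim\beta$ if and only if $\alpha\prec\beta$. All such rays are $\kappa$-Morse, and one of them is a geodesic.*

*Proof.* Geodesics from $o$ to $\beta(n)$ touch $\beta$. By Arzelà–Ascoli, a subsequence converges to a geodesic ray $\gamma$. Lemma 3(iii) gives $\gamma\prec\beta$, and Lemma 1 gives $\beta\prec\gamma$.

Suppose $\alpha\prec\beta$, so that $\alpha\prec\gamma$. If $\gamma(t)$ is a point of $\gamma$ nearest to $\alpha_r$, then $|t-r|\le d(\alpha_r,\gamma)$. Therefore
$$d(\alpha_r,\gamma_r)\le2d(\alpha_r,\gamma)=o(r),$$
that is, $\alpha\sim\gamma$. The same applies to $\beta$ itself, so $\alpha\sim\beta$. The converse is (3).

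Finally, Lemma 1 gives $H_k(\alpha)=H_k(\beta)\prec\beta\prec\alpha$. So $\alpha$ is $\kappa$-Morse by Lemma 3. ∎

Thus each point of $\partial X$ is a full $\sim$-class of rays. In particular, $F_a$ does not depend on a choice of $\kappa$.

## 5. The metric

Each $F_a$ is 1-Lipschitz, and $F_a\le q+Q$ on every $(q,Q)$-path to $a$. There is a geodesic to $a$, and $F_a=1$ along it. Hence $1\le F_a(x)\le1+\|x\|$, and $\rho$ is a finite pseudometric.

Because $X$ is proper, these bounds show that three conditions are equivalent: $\rho(a_n,a)\to0$; $F_{a_n}\to F_a$ pointwise; and $F_{a_n}\to F_a$ uniformly on bounded sets.

Two facts let us recover a point from its function. First,
$$a\in X,\quad F_a(x)=1\quad\Longrightarrow\quad\|x\|+d(x,a)=\|a\|.\tag{4}$$
Indeed, if $y$ lies on a $(q,Q)$-path to $a$ with domain $[0,L]$, then
$$\|y\|+d(y,a)\le qL+2Q\le q^2(\|a\|+Q)+2Q.$$
When $F_a(x)=1$, we can let $q\to1$, $Q\to0$ and $y\to x$. Second,
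$$b=[\beta]\in\partial_\kappa X\quad\Longrightarrow\quad\{F_b<k\}\prec\beta\ \text{ for every }k.\tag{5}$$
Indeed, this set lies within distance $k$ of $H_k(\beta)$ by Lemma 4, and Lemma 3(ii) applies.

**Lemma 5.** *$\rho$ is a metric on $\overline X$, and $X$ with its own topology is an open subspace.*

*Proof.* Suppose $F_a=F_b$. By (4), the set $\{F_a=1\}$ is bounded exactly when $a\in X$. So $a$ and $b$ are both interior points or both boundary points. In the first case, (4) gives $d(a,b)=\|a\|-\|b\|=-d(a,b)$, so $a=b$. In the second, a geodesic ray in $a$ lies in $\{F_b=1\}$. It belongs to $b$ by (5) and Lemma 4, so again $a=b$.

Appending a unit-speed geodesic segment of length $h$ to a finite $(q,Q)$-path gives a $(q,Q+2h)$-path. Hence $\rho\le2d$ on $X$.

Conversely, let $\rho(a_n,a)\to0$ with $a\in X$ and $a_n\in\overline X$. By (4), $F_a>1$ on the compact set $S=\{x:\|x\|=\|a\|+1\}$. So for large $n$ we have $F_{a_n}>1$ on $S$, and a geodesic to $a_n$ misses $S$. Thus $a_n$ lies in the compact ball $K=\{x\in X:\|x\|\le\|a\|+1\}$. The continuous injection $(K,d)\to(\overline X,\rho)$ is an embedding, so $d(a_n,a)\to0$. ∎

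**Proposition 6.** *Let $\beta$ be $\kappa$-Morse with gauge $m$, let $b=[\beta]$, and let $a_n\in\overline X$. The following are equivalent.*

* (a) *$\rho(a_n,b)\to0$.*
* (b) *Every sequence of paths $\alpha_n$ to $a_n$ with bounded constants touches $\beta$.*
* (c) *For every $r$, we have $a_n\in U(\beta,r)$ for all large $n$.*

*Proof.* (a)⇒(b). Closed balls of $X$ are $\rho$-compact and miss $b$, so $\|a_n\|\to\infty$. Let $\alpha_n$ be $(k,k)$-paths to $a_n$, and fix $r$. Since $F_{a_n}\le2k$ on $\alpha_n$, uniform convergence on bounded sets gives $F_b((\alpha_n)_r)<2k+1$ for large $n$. Apply (5) and (T2).

(b)⇒(a). Fix $x\in X$. We claim that whenever $(q_n,Q_n)$-paths $\alpha_n$ with bounded constants touch geodesics to points $c_n\in\overline X$, we have
$$F_{c_n}(x)\le q_n+Q_n+d(x,\alpha_n)+o(1).\tag{6}$$
For each $\delta>0$, Lemma 2 gives $(q_n+\delta,Q_n)$-paths $\eta_n$ to $c_n$. A point of $\alpha_n$ nearest to $x$ has norm at most $2\|x\|$. It therefore occurs at a bounded time, and lies on $\eta_n$ for large $n$. As $\delta$ is arbitrary, (6) follows. We use it once in each direction.

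Let $\alpha\in b$ be a $(q,Q)$-ray. Lemmas 4 and 1 give $\beta\prec\alpha$. By (b) and (T1), geodesics to $a_n$ touch $\alpha$. So (6) gives $\limsup F_{a_n}(x)\le q+Q+d(x,\alpha)$. Taking the infimum,
$$\limsup F_{a_n}(x)\le F_b(x).$$

Next choose $(q_n,Q_n)$-paths $\alpha_n$ to $a_n$ with
$$q_n+Q_n+d(x,\alpha_n)\le F_{a_n}(x)+1/n\le 2+\|x\|.$$
By (b) and (T1), they touch a geodesic ray in $b$. So (6) gives $F_b(x)\le\liminf F_{a_n}(x)$.

(c)⇒(b). A fixed pair $(k,k)$ is $r$-small for all large $r$. Apply (T2) with $B=N_\kappa(\beta,m(k,k))$.

(b)⇒(c). Applying (b) to geodesics shows that $\|a_n\|\to\infty$. Fix $r$ and put $k=\lceil r\rceil$, so that every $r$-small pair has $q,Q\le k$. Let $\alpha_n$ be a path to $a_n$ violating (U) if there is one, and a geodesic to $a_n$ otherwise. These are $(k,k)$-paths, so they touch $\beta$.

Take $M_k$ from Lemma 3(iii), and take $R$ from (M) for $r$ and $\sigma=M_k\kappa$. For large $n$, Lemma 3(iii) gives $d((\alpha_n)_R,\beta)\le\sigma(R)$. Then (M) shows that $\alpha_n$ does not violate (U). Hence $a_n\in U(\beta,r)$. ∎

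## 6. Proof of the theorem

**Part 1.** Let $b=[\beta]\in\partial_\kappa X$. The sets $U(\beta,r)$ form a nested family, and so do the $\rho$-balls about $b$. Every member of either family contains a member of the other. Otherwise, choosing
$$a_n\in U(\beta,n)\setminus B_\rho(b,\varepsilon)\qquad\text{or}\qquad a_n\in B_\rho(b,1/n)\setminus U(\beta,r)$$
would contradict Proposition 6. This holds for every representative $\beta$ and every gauge.

Together with Lemma 5, this shows that the neighbourhoods of §2 are neighbourhood bases for the metric $\rho$ on $X\cup\partial_\kappa X$, and that $X$ is an open subspace. Any paths to the points $\beta(n)$ touch $\beta$, so $\beta(n)\to b$. Thus $X$ is dense.

**Part 2.** Let $\Phi:X\to Y$ be a quasi-isometry with quasi-inverse $\Psi$. After changing each at one point, we may assume that they preserve the base points. The quantities $1+\|\Phi x\|$ and $1+\|x\|$ agree up to a bounded factor, and hence so do $\kappa(\Phi x)$ and $\kappa(x)$. Therefore $\Phi$, and likewise $\Psi$, preserves both $\prec$ and touching. Neither relation changes when the sets are moved a uniformly bounded Hausdorff distance.

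For a ray $\alpha$, define $\Phi_*\alpha$ on each interval $[j,j+1]$, $j=0,1,\dots$, to be a constant-speed geodesic segment from $\Phi\alpha(j)$ to $\Phi\alpha(j+1)$. It is a ray at bounded distance from $\Phi\circ\alpha$. This distance and its constants are bounded in terms of the constants of $\alpha$ and $\Phi$. Define $\Psi_*$ in the same way. Then $\Psi_*\Phi_*$ and $\Phi_*\Psi_*$ move $(k,k)$-rays a distance bounded in terms of $k$, $\Phi$ and $\Psi$.

Let $\beta$ be $\kappa$-Morse and put $\beta'=\Phi_*\beta$. If $\alpha\prec\beta'$ is a $(k,k)$-ray, then $\Psi_*\alpha\prec\beta$ is a $(k',k')$-ray, with $k'$ independent of $\alpha$. Hence
$$H_k(\beta')\prec\Phi(H_{k'}(\beta))\prec\Phi(\beta)\prec\beta',$$
and $\beta'$ is $\kappa$-Morse by Lemma 3. By Lemma 4, the rule $\Phi^\star[\beta]=[\Phi_*\beta]$ defines a bijection $\partial X\to\partial Y$ with inverse $\Psi^\star$. It carries each $\partial_\kappa X$ onto $\partial_\kappa Y$.

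Suppose $a_n\to[\beta]$ in $(\partial X,\rho)$, and let $\alpha_n\in\Phi^\star a_n$ have bounded constants. The rays $\Psi_*\alpha_n\in a_n$ have bounded constants, so they touch $\beta$. Hence the $\alpha_n$ touch $\Phi_*\beta$. By Proposition 6, $\Phi^\star$ is continuous. By symmetry it is a homeomorphism $\partial X\to\partial Y$, and so is its restriction $\partial_\kappa X\to\partial_\kappa Y$.

**Part 3.** Suppose $\kappa\le c\kappa'$, where we may take $c\ge1$. If $m$ is a gauge of $\beta$ for $\kappa$, then $cm$ is a gauge for $\kappa'$. Indeed,
$$cm\le \frac r{2\kappa'(r)}\ \Longrightarrow\ m\le\frac r{2\kappa(r)},\qquad\text{and}\qquad N_\kappa(\beta,m)\subset N_{\kappa'}(\beta,cm).$$
So $\partial_\kappa X\subset\partial_{\kappa'}X$. By Part 1, both are subspaces of the metric space $(\partial X,\rho)$. That space was shown to be quasi-isometry invariant in Part 2. ∎

**Remark.** The topology of $(\partial X,\rho)$ is also the direct limit topology of the spaces $\partial_\kappa X$. Given sublinear functions $\kappa_1,\kappa_2,\dots$, put $\kappa=1+\sum_i2^{-i}\kappa_i/\kappa_i(1)$. Since $\kappa_i(t)/\kappa_i(1)\le\max(1,t)$, this is a sublinear function, and it dominates a positive multiple of each $\kappa_i$. So every convergent sequence in $\partial X$ lies, with its limit, in a single $\partial_\kappa X$. Hence a set is closed if and only if its intersection with each $\partial_\kappa X$ is closed there.
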